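\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,mathtools,hyperref}

\title[X-ray transform without a parametrix]{Injectivity of the X-ray transform in non-smooth geometry without a parametrix}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dive}{div}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\der}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\begin{abstract}
We give an elementary proof that the geodesic X-ray transform of a simple manifold with a $C^4$ metric is injective on $L^2$, in every dimension $n\ge2$. Earlier proofs assumed $g\in C^{n+8}$ or $g\in C^{5,\alpha}$ and constructed a parametrix for the normal operator. We instead regularize a function in the kernel by the resolvent of the Euclidean Laplacian. Two integrations by parts show that the transform of the regularization tends to zero in $H^1$, and Mukhometov's inequality, whose proof is included, does the rest.
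\end{abstract}

\maketitle

\section{Introduction}

We prove that the geodesic X-ray transform $I$ of a simple $C^4$ metric is injective on $L^2$ (Theorem~\ref{thm:injective}). The existing proofs for finitely differentiable metrics~\cite{IKL,KMS} invert the normal operator microlocally, deduce that a function in the kernel is Lipschitz, and then appeal to a separate injectivity theorem for Lipschitz functions~\cite{IK}. The proof below has no regularity step and does not use ellipticity.

The idea is as follows. Let $Q(h,h)$ be the squared $L^2$ norm of the gradient of $Ih$. Mukhometov's inequality says that $\norm{h}_{L^2}^2\le CQ(h,h)$ for regular $h$. If $If=0$ and $h=(1-\eps^2\Delta)^{-1}f$, then $Q(h,h)=\eps^2Q(\Delta h,h)$. The form $Q$ is non-negative, and its kernel can be differentiated twice in the directions parallel to the diagonal. These two facts give the one-sided bound $Q(\Delta h,h)\le C\norm{h}_{H^1}^2$. Since $\eps\norm{h}_{H^1}\to0$ and $h\to f$ as $\eps\to0$, we get $f=0$.

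\subsection{Main results}

The terms used here are defined in section~\ref{sec:preliminaries}.

\begin{theorem}
\label{thm:injective}
On a simple manifold $(M,g)$ of dimension $n\ge2$ with $g\in C^k$, $k\ge4$, every $f\in L^2(M)$ with $If=0$ vanishes.
\end{theorem}

This contains the injectivity theorem of Ilmavirta, Kykk\"anen and Lam \cite[Theorem 3]{IKL}, where $k\ge n+8$. Their article also has a regularity theorem for the normal operator $N$ \cite[Theorem 1]{IKL}: if $k\ge7+\frac n2$, $s>-k+6+\frac n2$, $f\in H^s_c(M)$ and $Nf=0$, then $f\in H^r_c(M)$ for $s<r<k-6-\frac n2$. We have no need for that result, but one more page gives the following stronger statement.

\begin{theorem}
\label{thm:distributions}
On a simple manifold $(M,g)$ of dimension $n\ge2$ with $g\in C^k$, $k\ge7$, every $f\in H^{7-k}_c(M)$ with $Nf=0$ vanishes.
\end{theorem}

The proof of Theorem~\ref{thm:injective} is complete at the end of section~\ref{sec:proof-1}, and section~\ref{sec:proof-2} serves only Theorem~\ref{thm:distributions}. No result of \cite{IK,IKL,KMS} is used.

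\subsection{Related results}

For smooth simple metrics, injectivity on $L^2$ follows from injectivity on smooth functions and ellipticity of $N$; see~\cite{SU,PSU}. For $C^{1,1}$ metrics, injectivity on Lipschitz functions is proved in~\cite{IK}. The passage to $L^2$ in~\cite{IKL} rests on Marschall's calculus of non-smooth symbols~\cite{Marschall}. The closest earlier work is that of Kirkkopelto, Manu and Salo~\cite{KMS}, who obtain injectivity on $L^p$, $1<p<\infty$, for $g\in C^{5,\alpha}$. They combine symbol smoothing, a smooth parametrix and Calder\'on--Zygmund estimates with~\cite{IK}. Theorem~\ref{thm:injective} lowers their regularity assumption when $p\ge2$, but says nothing about $p<2$.

Several of our ingredients are classical. Lemma~\ref{lma:mukhometov} is due to Mukhometov~\cite{Mukhometov} in two dimensions. Its extension to higher dimensions and the argument with differential forms go back to Romanov~\cite{Romanov} and Bernstein and Gerver~\cite{BG}; see also~\cite{Beylkin}. Lemma~\ref{lma:geometry} is standard for smooth metrics \cite[Section 3.8]{PSU}, and so is the description of normal operators in polar coordinates in Lemma~\ref{lma:kernel} (see~\cite{SU,FSU}). We prove all three in order to keep count of derivatives. Lemma~\ref{lma:averaging} is the velocity averaging argument of~\cite{GLPS}.

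Extending an a priori estimate to weak solutions by commuting with a regularizer is an idea of Friedrichs~\cite{Friedrichs}, and our use of it is close to the commutator criteria for essential self-adjointness~\cite{Nelson,FL}. What appears to be new is Lemma~\ref{lma:one-sided} and its use in place of elliptic regularity.

\section{Preliminaries}
\label{sec:preliminaries}

This section fixes the geometry and the notation. Throughout, $n\ge2$ and $k\ge4$ are integers.

\subsection{Simple manifolds}

We adopt the notion of simplicity of~\cite{IKL}.

\begin{definition}
A smooth manifold with boundary $M$, carrying a $C^k$ metric $g$, is \emph{simple} if it is $C^k$-diffeomorphic to the closed unit ball of $\R^n$, its boundary is strictly convex, every geodesic reaches the boundary in finite time, and no geodesic has conjugate points.
\end{definition}

Smooth manifolds that are $C^1$-diffeomorphic are $C^\infty$-diffeomorphic \cite[Chapter 2]{Hirsch}, so we may take $M$ to be the unit ball with $g\in C^k(M)$. We denote its interior by $M^\circ$. The Christoffel symbols are $C^{k-1}$, and hence so is the geodesic flow.

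\begin{lemma}
\label{lma:geometry}
Let $(M,g)$ be simple.
\begin{enumerate}
\item Any $x,y\in M$ are joined by a unique geodesic $[0,1]\to M$. Its initial velocity $L(x,y)$ is $C^{k-1}$ on $M\times M$, and $\partial_yL$ is invertible. Geodesics through $M^\circ$ meet $\partial M$ transversally.
\item The metric extends to a simple $C^k$ metric on a larger ball $\tilde M$. A maximal geodesic of $\tilde M$ meets $M$ in at most one point or in a single maximal geodesic of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Extend $g$ to a complete $C^k$ metric on $\R^n$, and let $M_r$ be the closed Euclidean ball of radius $r$. If $R>1$ is close to $1$, the spheres $\partial M_r$ with $1\le r\le R$ are strictly convex. This means that along a geodesic $\gamma$ every critical point of $\abs{\gamma}^2$ with $1\le\abs{\gamma}\le R$ is a non-degenerate minimum. So a geodesic segment in $M_R$ with endpoints in $M_r$ lies in $M_r^\circ$ apart from its endpoints, and a geodesic coming from $M_r^\circ$ meets $\partial M_r$ transversally.

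If every $M_R$ with $R>1$ contained arbitrarily long geodesics, then letting $R\to1$ would produce a limit geodesic trapped in $M$. Thus lengths in $M_R$ are bounded for $R$ near $1$. Singularity of $\der\exp_x$ is a closed condition, so compactness also excludes conjugate points in $M_R$ for $R$ near $1$. This proves (2) with $\tilde M=M_R$.

Let $x\in M_R^\circ$. Exit times from $M_R$ are continuous by transversality. Hence $\exp_x$ is a proper local diffeomorphism from the star-shaped open set $\{w:\exp_x(tw)\in M_R^\circ\text{ for }0\le t\le1\}$ to $M_R^\circ$. It is therefore a covering of a ball, and so a diffeomorphism. Its inverse $L(x,\cdot)$ is $C^{k-1}$ jointly in both variables by the implicit function theorem. Geodesics between points of $M$ stay in $M$ by the first paragraph, and (1) follows.
\end{proof}

We write $\rho(x,y)=\abs{L(x,y)}_{g(x)}$ for the length of the geodesic from $x$ to $y$.

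\subsection{Function spaces}

All functions are real-valued. The Laplacian $\Delta$, the derivatives $\partial_1,\dots,\partial_n$, the pairing $\ip{\cdot}{\cdot}$ and the spaces $L^2$ and $H^s$ are those of Euclidean $\R^n$, and $\partial_0$ stands for the identity. Functions in $L^2(M)$ are extended by zero; the Riemannian and Euclidean $L^2$ norms on $M$ are equivalent. The space $H^s_c(M)$ consists of the elements of $H^s$ supported in $M^\circ$.

\subsection{Geodesic X-ray transforms}

We label geodesics by their endpoints. Let $\Gamma=\{(p,q)\in\partial M\times\partial M:p\ne q\}$ and let $\gamma_{pq}$ be the unit speed geodesic from $p$ to $q$. By Lemma~\ref{lma:geometry}, $(p,q)\mapsto(p,\dot\gamma_{pq}(0))$ is a $C^{k-1}$ diffeomorphism onto the strictly inward unit vectors, so this labelling is equivalent to the usual one. Likewise
\[
\Phi(p,q,t)=(\gamma_{pq}(t),\dot\gamma_{pq}(t)),\qquad 0<t<\rho(p,q),
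\]
is a $C^{k-1}$ diffeomorphism onto the unit sphere bundle $SM^\circ$. The Liouville measure $\der\Sigma=\der S_x(v)\,\der\Vol_g(x)$ is invariant under the geodesic flow, which gives Santal\'o's formula
\begin{equation}
\label{eqn:santalo}
\Phi^*\der\Sigma=\der t\,\der\mu(p,q),
\end{equation}
where $\mu$ has a positive $C^{k-2}$ density on $\Gamma$. For a bounded weight $w$ on $SM^\circ$ set
\[
I_wh(p,q)=\int_0^{\rho(p,q)}w(\Phi(p,q,t))\,h(\gamma_{pq}(t))\,\der t.
\]
By~\eqref{eqn:santalo} and the Cauchy--Schwarz inequality, $I_w\colon L^2\to L^2(\Gamma,\mu)$ is bounded. The X-ray transform is $I=I_1$. The normal operator is $N=I^*I$, the adjoint being taken with respect to $\mu$ and $\Vol_g$. By~\eqref{eqn:santalo}, $Nh(x)$ is the integral over $v\in S_xM$ of the transform of $h$ on the geodesic through $(x,v)$.

Fix a cut-off $\chi\in C_c^\infty(M^\circ)$ and put $Ah=I(\chi h)=I_\chi h$. Constants $C$ may depend on $g$ and $\chi$. All the functions $Ah$ are supported in one compact set $\Gamma_0\subset\Gamma$, on which $\mu$ is comparable to the standard measure.

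Fix also smooth vector fields $Z_1,\dots,Z_m$ that span every tangent space of $\partial M\times\partial M$. Let $w\in C^j_c(SM^\circ)$ with $1\le j\le k-1$. For smooth $h$, differentiation under the integral sign gives
\begin{equation}
\label{eqn:derivative}
Z_lI_wh=\sum_{i=0}^nI_{w_i}\partial_ih,\qquad w_i\in C_c^{j-1}(SM^\circ),
\end{equation}
where $w_0\circ\Phi=Z_l(w\circ\Phi)$ and $w_i\circ\Phi=(w\circ\Phi)Z_l\gamma^i_{pq}(t)$ for $i\ge1$. Iterating, we see that
\begin{equation}
\label{eqn:mapping}
A\colon H^j\to H^j(\partial M\times\partial M)\quad\text{is bounded for }0\le j\le k-1.
\end{equation}
Let $Z_l^*=-Z_l-\dive_\mu Z_l$ and $P=\sum_lZ_l^*Z_l$. The form mentioned in the introduction is
\[
Q(h,h')=\sum_{l=1}^m\ip{Z_lAh}{Z_lAh'}_\mu,\qquad h,h'\in H^1.
\]
It is symmetric and non-negative, and it equals $\ip{Ah}{PAh'}_\mu$ when $h'\in H^2$.

\section{Two estimates for the form $Q$}

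We first compute the kernel of $Q$ and deduce the upper bound for $Q(\Delta h,h)$. We then prove the lower bound for $Q(h,h)$.

\subsection{The Schwartz kernel}

Let $X=\R^n\times[0,\infty)\times S^{n-1}$. For $F\in C_c(X)$ define
\[
T_Fh(x)=\int_{S^{n-1}}\int_0^\infty F(x,r,\omega)\,h(x+r\omega)\,\der r\,\der\omega.
\]
This operator is bounded on $L^2$ by Minkowski's inequality.

\begin{lemma}
\label{lma:kernel}
For $w,w'\in C_c^{k-2}(SM^\circ)$ there is $F\in C_c^{k-2}(X)$ such that $\ip{I_wh}{I_{w'}h'}_\mu=\ip{h}{T_Fh'}$ for all $h,h'\in L^2$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:santalo} the left-hand side equals
\[
\int_{SM}w(x,v)h(x)\int w'(\gamma_{x,v}(t),\dot\gamma_{x,v}(t))\,h'(\gamma_{x,v}(t))\,\der t\,\der\Sigma(x,v),
\]
where $\gamma_{x,v}$ is the maximal geodesic through $(x,v)$. On the part $t<0$ replace $(v,t)$ by $(-v,-t)$. Then substitute $y=\exp_x(tv)$, that is, $tv=L(x,y)$. The result is $\iint K(x,y)h(x)h'(y)\,\der y\,\der x$, where
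\[
K(x,y)=\frac{\det g(x)\,\abs{\det\partial_yL(x,y)}}{\rho(x,y)^{n-1}}\sum_\pm w(x,\pm v)\,w'(y,\pm v')
\]
with $v=L(x,y)/\rho(x,y)$ and $v'=-L(y,x)/\rho(x,y)$.

Put $y=x+r\omega$. Since $L(x,x)=0$, the vector
\[
\frac{L(x,x+r\omega)}{r}=\int_0^1\partial_yL(x,x+tr\omega)\,\omega\,\der t
\]
is a $C^{k-2}$ function of $(x,r,\omega)$ up to $r=0$. It never vanishes, its value at $r=0$ being $\omega$. In the same way $L(x+r\omega,x)/r$ is $C^{k-2}$. Hence $r/\rho$, $v$ and $v'$ are $C^{k-2}$, and so is $F=r^{n-1}K(x,x+r\omega)$. The weights confine $x$ and $x+r\omega$ to a compact subset of $M^\circ$, so $F$ extends by zero to an element of $C_c^{k-2}(X)$.
\end{proof}

\subsection{The one-sided estimate}

\begin{lemma}
\label{lma:one-sided}
For all $h\in H^2$ we have $\ip{A\Delta h}{PAh}_\mu\le C\norm{h}_{H^1}^2$.
\end{lemma}

\begin{proof}
Both sides are continuous on $H^2$ by~\eqref{eqn:mapping}. So we may assume $h\in C_c^\infty(\R^n)$, and then the left-hand side is $Q(\Delta h,h)$. By~\eqref{eqn:derivative} and Lemma~\ref{lma:kernel} there are $F_{ij}\in C^2_c(X)$ such that
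\[
Q(h,h')=\sum_{i,j=0}^n\int_XF_{ij}(x,r,\omega)\,\partial_ih(x)\,\partial_jh'(x+r\omega)\,\der x\,\der r\,\der\omega.
\]
Apply $\Delta_x$ to the product $\partial_ih(x)\,\partial_jh(x+r\omega)$, multiply by $F_{ij}$, integrate over $X$ and sum over $i,j$. Evaluating the result first by the Leibniz rule and then by two integrations by parts in $x$, we find
\[
2Q(\Delta h,h)+2\sum_{a=1}^nQ(\partial_ah,\partial_ah)=\sum_{i,j=0}^n\ip{\partial_ih}{T_{\Delta_xF_{ij}}\partial_jh}.
\]
The sum on the left is non-negative, and the right-hand side is at most $C\norm{h}_{H^1}^2$.
\end{proof}

\subsection{Mukhometov's inequality}

\begin{lemma}
\label{lma:mukhometov}
For all $h\in H^1$ we have $\norm{\chi h}_{L^2}^2\le CQ(h,h)$.
\end{lemma}

\begin{proof}
By~\eqref{eqn:mapping} we may assume that $h$ is smooth. Put $\varphi=\chi h$. For $(x,p)\in M\times\partial M$ let $u(x,p)$ be the integral of $\varphi$ over the geodesic from $p$ to $x$. The function $u$ is $C^3$ and vanishes near the set $\{x=p\}$, and $\rho(x,p)$ is $C^3$ off this set. Split $\der=\der_x+\der_p$ and define
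\[
\alpha=\der_x\rho,\qquad\beta=\der_xu,\qquad\eta=\beta\wedge\der u\wedge(\der\alpha)^{n-2}.
\]
Then $\eta$ is a $C^1$ form on $M\times\partial M$. Both $\der\alpha=\der_p\der_x\rho$ and $\der\beta=\der_p\der_xu$ have degree one in $p$. As $\dim\partial M=n-1$, we have $\der_pu\wedge\der\beta\wedge(\der\alpha)^{n-2}=0$, and so
\[
\der\eta=\beta\wedge\der\beta\wedge(\der\alpha)^{n-2}.
\]

Fix $x\in M^\circ$ and linear coordinates in which $g(x)$ is the identity. By the first variation formula $\alpha=\sum_iv_i\,\der x^i$, where $v$ is the unit velocity at $x$ of the geodesic from $p$. By Lemma~\ref{lma:geometry} the map $p\mapsto v$ is a diffeomorphism $\partial M\to S_xM$, and we use $v$ in place of $p$. Differentiating $u$ along the geodesic gives $\beta(v)=\varphi(x)$. Thus $\beta=\sum_ib_i\,\der x^i$ with $b=\varphi(x)v+\zeta(v)$, where $\zeta$ is a tangent vector field on the sphere $S_xM$.

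To evaluate $\der\eta$ at a given $v$, rotate the coordinates so that $v=e_n$ and use $v_1,\dots,v_{n-1}$ as coordinates on the sphere. At this point $\der\alpha=\sum_{i<n}\der v_i\wedge\der x^i$, and for $i<n$
\[
b_n=\varphi,\qquad b_i=\zeta_i,\qquad\partial_{v_i}b_i=\varphi+\partial_{v_i}\zeta_i,\qquad\partial_{v_i}b_n=-\zeta_i.
\]
The last identity comes from differentiating $\zeta\cdot v=0$. Let
\[
\Omega=\frac{\alpha\wedge(\der\alpha)^{n-1}}{(n-1)!}=\der x^n\wedge\bigwedge_{i<n}(\der v_i\wedge\der x^i).
\]
Each term of $(\der\alpha)^{n-2}$ omits exactly one of the factors $\der v_i\wedge\der x^i$, so
\begin{align*}
\der\eta&=(n-2)!\sum_{i<n}\bigl(b_n\,\partial_{v_i}b_i-b_i\,\partial_{v_i}b_n\bigr)\,\Omega\\
&=(n-2)!\,\bigl((n-1)\varphi^2+\varphi\dive\zeta+\abs{\zeta}^2\bigr)\,\Omega.
\end{align*}

The form $\Omega$ orients $M^\circ\times\partial M$, and its measure is $\der S_x(v)\,\der\Vol_g(x)$. The divergence term integrates to zero over each sphere. By Stokes' theorem,
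\[
(n-1)!\,\abs{S^{n-1}}\int_M\varphi^2\,\der\Vol_g\le\int_{M\times\partial M}\der\eta=\int_{\partial M\times\partial M}\eta.
\]
On $\partial M\times\partial M$ we have $u(x,p)=Ah(p,x)$, and $\der\alpha$ is bounded on $\Gamma_0$. The last integrand is therefore bounded by $C\abs{\der(Ah)}^2$, and its integral by $CQ(h,h)$.
\end{proof}

\section{Proofs of main theorems}

\subsection{Square integrable functions}
\label{sec:proof-1}

\begin{proof}[Proof of Theorem~\ref{thm:injective}]
Let $f\in L^2(M)$ with $If=0$, and let $\tilde M$ be as in Lemma~\ref{lma:geometry}. Prolonging geodesics from $M$ to $\tilde M$ is a $C^1$ map of endpoints, by transversality, so it takes null sets to null sets. Hence the zero extension of $f$ has vanishing X-ray transform on $\tilde M$. Replacing $M$ by $\tilde M$, we may assume $\supp f\subset M^\circ$. Choose $\chi$ so that $\chi f=f$. Then $Af=0$.

For $\eps>0$ let $h=(1-\eps^2\Delta)^{-1}f\in H^2$. Applying $A$ to $h-\eps^2\Delta h=f$ gives $Ah=\eps^2A\Delta h$. By Lemmas~\ref{lma:mukhometov} and~\ref{lma:one-sided},
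\[
\norm{\chi h}_{L^2}^2\le C\ip{Ah}{PAh}_\mu=C\eps^2\ip{A\Delta h}{PAh}_\mu\le C\eps^2\norm{h}_{H^1}^2,
\]
with $C$ independent of $\eps$. As $\eps\to0$, dominated convergence gives $h\to f$ in $L^2$ and
\[
\eps^2\norm{h}_{H^1}^2=\int_{\R^n}\frac{\eps^2(1+\abs{\xi}^2)}{(1+\eps^2\abs{\xi}^2)^2}\,\abs{\hat f(\xi)}^2\,\der\xi\to0.
\]
Therefore $f=\chi f=0$.
\end{proof}

\subsection{Distributions}
\label{sec:proof-2}

Lemma~\ref{lma:kernel} with $w=w'=\chi$ gives $F\in C_c^{k-2}(X)$ such that
\begin{equation}
\label{eqn:normal}
\ip{Ah'}{Ah}_\mu=\ip{h'}{T_Fh},\qquad T_Fh=(\det g)^{1/2}\chi N(\chi h).
\end{equation}
As $\chi$ is arbitrary, $N$ maps $C_c^\infty(M^\circ)$ to $C^{k-2}(M^\circ)$. So $N$ extends to $H^{7-k}_c(M)$ by duality, and $Nf=0$ means that $\ip{f}{(\det g)^{1/2}N\varphi}=0$ for all $\varphi\in C_c^\infty(M^\circ)$.

For $G\in C^1_c(X)$ and Schwartz functions $h$ we have
\begin{equation}
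\label{eqn:commute}
\partial_jT_Gh=T_G\partial_jh+T_{\partial_{x^j}G}h.
\end{equation}

\begin{lemma}
\label{lma:averaging}
If $l\ge0$ is an integer and $G\in C_c^{l+1}(X)$, then $T_G\colon H^{s-1/2}\to H^s$ is bounded for $0\le s\le l$.
\end{lemma}

\begin{proof}
Let $h$ be a Schwartz function and $h_\omega=(1+\omega\cdot\nabla)^{-1}h$. Then $h(x+r\omega)=(1+\partial_r)h_\omega(x+r\omega)$. Integrating by parts in $r$ shows that $\int_0^\infty G(x,r,\omega)h(x+r\omega)\,\der r$ has $L^2$ norm in $x$ at most $C\norm{h_\omega}_{L^2}$. Hence
\[
\norm{T_Gh}_{L^2}^2\le C\int_{\R^n}\int_{S^{n-1}}\frac{\abs{\hat h(\xi)}^2}{1+(\omega\cdot\xi)^2}\,\der\omega\,\der\xi\le C\norm{h}_{H^{-1/2}}^2,
\]
since $\int_{S^{n-1}}(1+(\omega\cdot\xi)^2)^{-1}\der\omega\le C(1+\abs{\xi})^{-1}$. This is the case $s=0$. The case $s=l$ follows from~\eqref{eqn:commute}, and the others by interpolation.
\end{proof}

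\begin{proof}[Proof of Theorem~\ref{thm:distributions}]
Suppose that $f\in H^{-s}_c(M)$ with $0\le s\le k-7$ and $Nf=0$. Take $\chi=1$ near $\supp f$, and allow constants to depend on $f$ and $s$. The Schwartz functions $h_t=e^{t\Delta}f$ satisfy $\norm{h_t}_{H^a}\le Ct^{-(a+s)/2}$ for $a\ge-s$ and $0<t\le2$.

Fix $0<t\le1$. With $F$ as in~\eqref{eqn:normal}, consider the even function
\[
\Psi(\sigma)=\ip{Ah_{t-\sigma}}{Ah_{t+\sigma}}_\mu=\ip{h_{t-\sigma}}{T_Fh_{t+\sigma}},\qquad\abs{\sigma}<t.
\]
As $\sigma\to t$, it tends to $\ip{f}{T_Fh_{2t}}$, which is zero because $Nf=0$. Moreover,
\[
\Psi''(\sigma)=\ip{h_{t-\sigma}}{[\Delta,[\Delta,T_F]]h_{t+\sigma}}.
\]
By~\eqref{eqn:commute} the double commutator is a finite sum of operators $T_G\partial^\nu$ with $\abs{\nu}\le2$ and $G\in C_c^{k-6}(X)$. It maps $H^{s+3/2}$ to $H^s$ by Lemma~\ref{lma:averaging}, so $\abs{\Psi''(\sigma)}\le Ct^{-s-3/4}$ for $0\le\sigma<t$. Since $\Psi'(0)=0$, Taylor's formula gives
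\[
\norm{Ah_t}_{L^2}^2\le C\Psi(0)\le Ct^{5/4-s}.
\]
Also $\norm{Ah_t}_{H^6}\le Ct^{-3-s/2}$ by~\eqref{eqn:mapping}. Lemma~\ref{lma:mukhometov} and interpolation now yield
\[
\norm{\chi h_t}_{L^2}\le C\norm{Ah_t}_{H^1}\le C\norm{Ah_t}_{L^2}^{5/6}\norm{Ah_t}_{H^6}^{1/6}\le Ct^{1/48-s/2}.
\]
The heat kernel and its derivatives are exponentially small away from the diagonal, so $\norm{(1-\chi)h_t}_{L^2}\le Ct$. Thus $\norm{h_t}_{L^2}\le Ct^{1/48-s/2}$.

If $s<1/24$, then $h_t\to0$ as $t\to0$, and $f=0$. Otherwise put $s'=s-1/48>0$. By Plancherel's theorem,
\[
\norm{f}_{H^{-s'}}^2\le C\int_0^1t^{s'-1}\norm{h_t}_{L^2}^2\,\der t\le C\int_0^1t^{-1+1/48}\,\der t<\infty,
\]
so the argument can be repeated with $s'$ in place of $s$. Starting from $s=k-7$, we reach $s<1/24$ in finitely many steps.
\end{proof}

\end{document}
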